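# Absolute continuity of Erdős–Wintner laws and the density of the record series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the sizes of the values f(p) force the limit law of an additive function to be singular. To every additive function with a limit law we attach an explicit capacity. If it is positive, the law has Hausdorff dimension zero. If it is zero, almost every small relative perturbation of the values f(p) has an absolutely continuous law. When f(p) is a positive, decreasing, convex function of log p, no perturbation is needed: the law is absolutely continuous if and only if ∑ log(1/f(p))/(p log p) converges.

We also settle both open problems of Peled, Peres, Pitman and Tanaka. The sum of the reciprocals of the record times has a bounded density, which is discontinuous exactly at the rationals x ≥ 1. The same argument settles the case of the Erdős–Kátai concentration problem left open by Koukoulopoulos.

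## 1. Introduction

### 1.1. Previous results

Let $I_n$ be independent Bernoulli variables with $\mathbb P(I_n=1)=1/n$. These are the record indicators of an i.i.d. continuous sample. Peled, Peres, Pitman and Tanaka [PPPT] proved that
$$S_s=\sum_{n\ge1}I_n n^{-s}$$
has a density for every $s>0$. It is bounded and continuous for $s<1$ and unbounded for $s>1$. For $1\le s<2$ it lies in $L^u$ whenever $1\le u<s/(s-1)$. They conjectured that it is bounded at $s=1$, and asked whether it is then discontinuous. They also showed that the series restricted to the primes is singular.

The last result belongs to a much older problem. By the Erdős–Wintner theorem [EW], a real additive function $f$ has a limit law $\mu_f$ if and only if the series
$$\sum_p\frac{\min(1,f(p)^2)}p\qquad\text{and}\qquad\sum_{|f(p)|\le1}\frac{f(p)}p \tag{1}$$
converge. The law is of pure type, and it is continuous if and only if $\sum_{f(p)\ne0}1/p=\infty$ (see [El]). The problem of telling absolutely continuous laws from singular ones goes back to Erdős [Er] in 1939. The known results concern two widely separated regimes.

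* **Power decay gives singularity.** Erdős's argument covers $f(p)=O(p^{-c})$. It extends to $\sum_{p>y}|f(p)|/p=O(y^{-c})$ [PPPT, Remark 5.1]. Sehrawat [Se] recently proved that the laws of $\varphi(n)/n$ and $\sigma(n)/n$ have Hausdorff dimension zero.
* **Regular logarithmic decay gives absolute continuity.** Erdős gave smooth examples. For $f(p)=(\log p)^{-a}$ see Babu [Ba], and Sehrawat [Se], who proves absolute continuity for every $a>0$.

I know of no earlier result that locates the boundary between these regimes.

### 1.2. Classification by size

Say that a law has *dimension zero* if it is carried by a Borel set of Hausdorff dimension zero. Let $f$ be any additive function with a limit law. For integers $k,l\ge1$ put
$$\mathcal P_k=\Big\{p:\ \frac1p<e^{-k}<|f(p)|\Big\},\qquad K(k,l)=\exp\Big(\sum_{p\in\mathcal P_k\cap\mathcal P_l}\frac1p\Big),$$
$$\mathcal L=\Big\{k\ge1:\ \sum_{|f(p)|\le e^{-k}}\frac{f(p)^2}p\le e^{-k}\Big\}.$$
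The kernel $K$ is finite by (1). For a finite nonempty set $F$ of positive integers, let
$$\operatorname{Cap}(F)=\Big(\min_\alpha\sum_{k,l\in F}\alpha_k\alpha_lK(k,l)\Big)^{-1},$$
where $\alpha$ runs over probability vectors on $F$. Put $\operatorname{Cap}(\emptyset)=0$ and
$$\operatorname{cap}(f)=\lim_{m\to\infty}\ \sup\{\operatorname{Cap}(F):F\subset\mathcal L\cap[m,\infty)\text{ finite}\}.$$
This number depends only on the sequence $|f(p)|$.

**Theorem 1.** *Let $f$ be any real additive function with a limit law.*

*(a) If $\operatorname{cap}(f)>0$, then $\mu_f$ has dimension zero. So does $\mu_g$, for every additive $g$ that has a limit law and satisfies $|g(p)|\le C|f(p)|$ for some $C$ and all $p$.*

*(b) Suppose $\operatorname{cap}(f)=0$. Fix $\eta\in(0,1)$, and let $\xi_p$ be independent and uniform on $[1-\eta,1+\eta]$. Almost surely, every additive function with prime values $\xi_pf(p)$ has an absolutely continuous limit law.*

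No monotonicity, spacing or sign condition is assumed. The perturbation in (b) cannot be dropped in general, because of lattice obstructions (§4.4). So Theorem 1 does not decide the type of every individual function. The next theorem does so for regular ones.

### 1.3. A fourth series

Put $V(y)=\sum_{p>y}\min(1,f(p)^2)/p$, and read $\log(1/0)$ as $\infty$.

**Theorem 2.** *Let $f$ be a real additive function with a limit law.*

*(a) If*
$$\sum_p\frac{\log^+(1/V(p))}{p\log p}=\infty,$$
*then $\operatorname{cap}(f)>0$, so $\mu_f$ has dimension zero.*

*(b) Suppose $f(p)=G(\log p)$ for $p\ge p_0$, where $G$ is positive, decreasing and convex. Then $\mu_f$ is absolutely continuous if and only if*
$$\sum_{p\ge p_0}\frac{\log^+(1/f(p))}{p\log p}<\infty. \tag{2}$$
*Otherwise $\mu_f$ is continuous and has dimension zero.*

The condition in (a) is the best possible condition on the decay of $V$ (§4.4).

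Part (b) decides the type of $\mu_f$ whenever $f(p)$ is given for large $p$ by a logarithmico-exponential formula in Hardy's sense. Indeed, $G$, $G'$ and $G''$ then have constant sign for large arguments, and $G\to0$ by (1). So either $G$ vanishes eventually, or (b) applies to $f$ or to $-f$. For example, with $a>0$:

* $f(p)=\exp(-(\log p)^a)$ gives an absolutely continuous law if and only if $a<1$;
* $f(p)=p^{-1/(\log\log p)^a}$ gives an absolutely continuous law if and only if $a>1$.

### 1.4. The record series

Write $|E|$ for Lebesgue measure and $\gamma$ for Euler's constant.

**Theorem 3.** *(a) For every $s\ge1$ and every Borel set $E$,*
$$\mathbb P(S_s\in E)\le C_s|E|^{1/s}.$$
*In particular $S_1$ has a bounded density. For $s>1$ and $u\ge1$, the density of $S_s$ lies in $L^u$ if and only if $u<s/(s-1)$.*

*(b) The density $\phi$ of $S_1$ can be chosen right-continuous with left limits, and then*
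$$\phi(x)-\phi(x-)=e^{-\gamma}\sum_{\substack{A\subset\{2,3,\dots\}\text{ finite}\\ 1+\sum_{n\in A}1/n=x}}\ \prod_{n\in A}\frac1{n-1}.$$
*Its set of discontinuities is exactly $\mathbb Q\cap[1,\infty)$.*

This proves Conjecture 6.1 and answers Question 6.2 of [PPPT].

There is a parallel problem for additive functions with $f(p)=(\log p)^{-c}$. Let $Q(\varepsilon)=\sup_x\mu_f((x,x+\varepsilon])$. Erdős and Kátai [EK] conjectured that $Q(\varepsilon)\asymp\varepsilon^{1/c}$ for $c>1$. De la Bretèche and Tenenbaum [BT] proved this for large $c$, and Koukoulopoulos [Ko] for all $c>1$. At $c=1$ he obtained $\varepsilon\ll Q(\varepsilon)\ll\varepsilon\log(1/\varepsilon)$, and noted that this was the only case remaining open.

**Theorem 4.** *Let $c\ge1$, and let $f$ be additive with $f(p)=(\log p)^{-c}$. Then $\mu_f(E)\le C_c|E|^{1/c}$ for every Borel set $E$. In particular, for $c=1$ we have $Q(\varepsilon)\asymp\varepsilon$ for $0<\varepsilon\le1$.*

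### 1.5. Methods and standard inputs

A prime factor $p$ can smooth the law at scales between roughly $1/p$ and $|f(p)|$. The type of the law is therefore governed by whether the random intervals $(1/p,|f(p)|)$ cover all small scales. Scales outside $\mathcal L$ need no covering, because many tiny jumps smooth them.

Random covering criteria go back to Shepp [Sh], and the proof of Lemma 5 is the Martin capacity argument of Benjamini, Pemantle and Peres [BPP]. Section 3.1 refines Erdős's counting argument [Er]. Section 3.2 uses the differentiation method as Peres and Solomyak did in [PS]. Theorems 3 and 4 come from a scale-by-scale comparison with the Dickman law.

We use Mertens' estimates
$$\sum_{p\le y}\frac1p=\log\log y+\text{const}+O\Big(\frac1{\log y}\Big),\qquad \sum_{p\le y}\frac{\log p}p=\log y+O(1),$$
and the following three results.

* **Hoheisel's theorem** [IK, Chapter 10]. There is $\eta_0>0$ such that $\sum_{y<p\le y+z}\log p=z\,(1+O(1/\log y))$ for $y^{1-\eta_0}\le z\le y$.
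* **Ball's inequality** [Bl]. If $U_1,\dots,U_n$ are independent and uniform on intervals of length one, and $b\neq 0$, then $\sum b_iU_i$ has density at most $\sqrt2\,(\sum b_i^2)^{-1/2}$.
* **Differentiation** [Ma, Theorem 2.12]. A probability measure $\mu$ on $\mathbb R$ is absolutely continuous if $\liminf_{h\to0}h^{-1}\mu((x-h,x+h))<\infty$ for $\mu$-almost every $x$.

## 2. The Poisson model and random covering

The measure $\mu_f$ is the law of the almost surely convergent series $\sum_pf(p^{v_p})$, where the $v_p$ are independent and $\mathbb P(v_p=j)=(1-1/p)p^{-j}$ [EW].

Let $N_p$ be independent Poisson variables of mean $1/p$. We can couple $v_p$ and $N_p$ so that $v_p=N_p\le1$ with probability $1-O(p^{-2})$. By Borel–Cantelli, the series
$$X=\sum_pf(p)N_p$$
converges almost surely. It differs from $\sum_p f(p^{v_p})$ by an element of the countable group generated by the values of $f$.

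Countable unions of translates preserve Lebesgue null sets and sets of dimension zero. So $\mu_f$ is absolutely continuous, or has dimension zero, exactly when the law of $X$ does. In Sections 2–4 we work with $X$.

Let $A_k$ be the event that $N_p=0$ for all $p\in\mathcal P_k$. Then
$$K(k,l)=\frac{\mathbb P(A_k\cap A_l)}{\mathbb P(A_k)\mathbb P(A_l)}.$$

**Lemma 5.** $\operatorname{cap}(f)\le\mathbb P(A_k\text{ occurs for infinitely many }k\in\mathcal L)\le2\operatorname{cap}(f)$.

*Proof.* For finite nonempty $F$ put $P_F=\mathbb P(\bigcup_{k\in F}A_k)>0$. It suffices to prove $\operatorname{Cap}(F)\le P_F\le2\operatorname{Cap}(F)$.

For a probability vector $\alpha$, the variable $\sum_{k\in F}\alpha_k1_{A_k}/\mathbb P(A_k)$ has mean $1$ and second moment $\sum\alpha_k\alpha_lK(k,l)$. Cauchy–Schwarz gives the lower bound.

For the upper bound, let $k^*$ be the least $k\in F$ for which $A_k$ occurs. For each $p$ the set $\{k:p\in\mathcal P_k\}$ is an interval. So for $k\le l$ the set $\mathcal P_l\setminus\mathcal P_k$ is disjoint from $\bigcup_{j\le k}\mathcal P_j$, and
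$$\mathbb P(A_l,\ k^*=k)=\mathbb P(k^*=k)\,K(k,l)\,\mathbb P(A_l).$$
Put $\alpha_k=\mathbb P(k^*=k)/P_F$ and sum over $k\le l$. This gives $\sum_{k\le l}\alpha_kK(k,l)=1/P_F$ for each $l\in F$. By symmetry, $\sum_{k,l}\alpha_k\alpha_lK(k,l)\le2/P_F$. ∎

Now put
$$Y_k=\sum_{|f(p)|>e^{-k}}N_p\log p,\qquad \Lambda=\liminf_{k\in\mathcal L,\ k\to\infty}\frac{Y_k}k,$$
with $\Lambda=\infty$ if $\mathcal L$ is finite. By (1), each $Y_k$ is almost surely a finite sum. By Kolmogorov's zero–one law, $\Lambda$ is almost surely constant. The key point is that it has only two possible values.

**Lemma 6.** *If $\operatorname{cap}(f)>0$, then $\Lambda=0$. If $\operatorname{cap}(f)=0$, then $\Lambda=\infty$.*

*Proof.* For $T\ge1$, let $A_k^T$ be the event that $N_p=0$ whenever $p>e^{Tk}$ and $|f(p)|>e^{-k}$. Thus $A_k^1=A_k$, and $Y_k\le Tk$ implies $A_k^T$. We claim that
$$\mathbb P(A_k^T\text{ occurs for infinitely many }k\in\mathcal L)>0\quad\Longrightarrow\quad\Lambda=0. \tag{3}$$

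Fix $\varepsilon\in(0,1)$ and let
$$B_k=\Big\{\sum_{p\le e^{Tk}}N_p\log p\le\varepsilon k\Big\}.$$
Let $k$ be large. By Mertens, with probability $\gg\varepsilon/T$ we have $N_p=0$ for all $p\in(e^{\varepsilon k/4},e^{Tk}]$. Independently, by Markov's inequality, the smaller primes contribute at most $\varepsilon k$ with probability at least $1/2$. Hence $\mathbb P(B_k)\ge c(\varepsilon,T)>0$.

Let $F\subset\mathcal L$ be a finite set of large integers. Consider the event that $k$ is the *largest* element of $F$ for which $A_k^T$ occurs. It depends only on the $N_p$ with $p>e^{Tk}$, so it is independent of $B_k$. Summing over $k$ gives
$$\mathbb P\Big(\bigcup_{k\in F}(A_k^T\cap B_k)\Big)\ge c(\varepsilon,T)\,\mathbb P\Big(\bigcup_{k\in F}A_k^T\Big).$$
Let $F$ increase to $\mathcal L\cap[m,\infty)$, and then let $m\to\infty$. Under the hypothesis of (3), with positive probability $A_k^T\cap B_k$ occurs for infinitely many $k\in\mathcal L$. On $A_k^T\cap B_k$ we have $Y_k\le\varepsilon k$. So the constant $\Lambda$ is at most $\varepsilon$, and (3) follows.

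If $\operatorname{cap}(f)>0$, then Lemma 5 and (3) give $\Lambda=0$.

If $\Lambda<\infty$, then (3) applies with $T=\Lambda+1$, so $\Lambda=0$. Then almost surely $Y_k\le k$ for infinitely many $k\in\mathcal L$, and $A_k$ occurs for these $k$. Lemma 5 gives $\operatorname{cap}(f)>0$. ∎

## 3. Proof of Theorem 1

### 3.1. Positive capacity

Let $g$ be as in (a). For $k\in\mathcal L$ write
$$\sum_pg(p)N_p=U_k+c_k+R_k,$$
where
$$U_k=\sum_{|f(p)|>e^{-k}}g(p)N_p,\qquad R_k=\sum_{|f(p)|\le e^{-k}}g(p)\Big(N_p-\frac1p\Big).$$
The constant $c_k=\sum_{|f(p)|\le e^{-k}}g(p)/p$ converges because the other three series converge almost surely.

Since $k\in\mathcal L$, we have $\mathbb ER_k^2\le C^2e^{-k}$. By Chebyshev and Borel–Cantelli, almost surely $|R_k|\le e^{-k/3}$ for all large $k\in\mathcal L$.

Fix $\varepsilon>0$. By unique factorization, the positive integer $e^{Y_k}$ determines $U_k$. So $U_k$ takes at most $e^{\varepsilon k}$ values on the event $Y_k\le\varepsilon k$. Let $E_k$ be the union of the closed intervals of radius $e^{-k/3}$ around the corresponding values of $U_k+c_k$. This is a deterministic set.

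By Lemma 6, $\sum_p g(p)N_p$ almost surely lies in $\limsup_{k\in\mathcal L}E_k$. This set has Hausdorff dimension at most $3\varepsilon$, since $\sum_ke^{\varepsilon k}e^{-ak/3}<\infty$ for $a>3\varepsilon$. Intersecting over $\varepsilon=1/2,1/3,\dots$ proves (a). ∎

### 3.2. Zero capacity

The series $\sum_{|f(p)|\le1}(\xi_p-1)f(p)/p$ has independent centred terms with summable variances, so it converges almost surely. Since also $\sum_{|f(p)|>1/2}1/p<\infty$, the values $\xi_pf(p)$ almost surely satisfy (1).

Put $X^\xi(N)=\sum_p\xi_pf(p)N_p$, and let $\mu^\xi$ be its law for fixed $\xi$. Let $N'$ be an independent copy of $N=(N_p)$, and put
$$\Delta^2=\sum_pf(p)^2(N_p-N_p')^2.$$
This is almost surely finite by (1). We claim that
$$\mathbb E_{N'}\Delta^{-1}<\infty\quad\text{for almost every }N. \tag{4}$$
Fix $N$. By Lemma 6 we may assume that $Y_k\ge2k$ for all large $k\in\mathcal L$. We bound $\mathbb P_{N'}(\Delta\le e^{-k})$ for large $k$.

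*Case $k\in\mathcal L$.* The event $\Delta\le e^{-k}$ forces $N'_p=N_p$ whenever $|f(p)|>e^{-k}$. Since $\mathbb P(N'_p=j)\le p^{-j}$, its probability is at most $e^{-Y_k}\le e^{-2k}$.

*Case $k\notin\mathcal L$.* Put $b_p=e^{2k}f(p)^2$ if $|f(p)|\le e^{-k}$, and $b_p=0$ otherwise. Then $0\le b_p\le1$ and $\sum b_p/p>e^k$. Whatever the value of $N_p$, we have $\mathbb P_{N'}(N'_p\ne N_p)\ge1/(2p)$. Using $1-e^{-b}\ge b/2$ on $[0,1]$, we obtain
$$\mathbb P_{N'}(\Delta\le e^{-k})\le e\,\mathbb E_{N'}\exp\Big(-\sum_pb_p1_{N'_p\ne N_p}\Big)\le e\exp\Big(-\sum_p\frac{b_p}{4p}\Big)\le e\exp(-e^k/4).$$

Together the two cases give $\sum_ke^k\,\mathbb P_{N'}(\Delta\le e^{-k})<\infty$, which proves (4).

Apply Ball's inequality to partial sums and pass to the limit. For almost every $(N,N')$ and all $h>0$, this gives
$$\mathbb P_\xi\big(|X^\xi(N)-X^\xi(N')|<h\big)\le\frac{\sqrt2\,h}{\eta\Delta}.$$
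By Fatou and Fubini, for almost every $N$,
$$\mathbb E_\xi\liminf_{h\to0}\frac{\mu^\xi\big((X^\xi(N)-h,\ X^\xi(N)+h)\big)}h\le\frac{\sqrt2}\eta\,\mathbb E_{N'}\Delta^{-1}<\infty.$$
By Fubini again, for almost every $\xi$ the lower derivative of $\mu^\xi$ is finite $\mu^\xi$-almost everywhere. So $\mu^\xi$ is absolutely continuous. By Section 2, the values at higher prime powers do not affect this conclusion. ∎

## 4. Proof of Theorem 2

Let $\mathcal B_j=\{p:2^j<\log p\le2^{j+1}\}$. By Mertens,
$$\lambda_j:=\sum_{p\in\mathcal B_j}\frac1p=\log2+O(2^{-j}).$$
Hence, for every nondecreasing function $H\ge0$,
$$\sum_p\frac{H(\log p)}{p\log p}<\infty\quad\Longleftrightarrow\quad\sum_j2^{-j}H(2^j)<\infty. \tag{5}$$

### 4.1. Divergence

Put
$$t_j=\min\{2^j,\ \log^+(1/V(\exp2^j))\},\qquad k_j=\lfloor t_j/4\rfloor,\qquad\beta_j=k_j2^{-j}.$$
The sequence $k_j$ is nondecreasing. Under the hypothesis of (a), (5) gives $\sum t_j2^{-j}=\infty$. Let $\mathcal J=\{j:t_j\ge2^{j/2}\}$. The indices outside $\mathcal J$ contribute a convergent series, so $\sum_{j\in\mathcal J}\beta_j=\infty$.

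For $j\in\mathcal J$ we have $V(\exp2^j)\le e^{-4k_j}$. Splitting the primes at $\exp 2^j$, we get for large $j\in\mathcal J$
$$\sum_{|f(p)|\le e^{-k_j}}\frac{f(p)^2}p\le e^{-2k_j}(j+O(1))+e^{-4k_j}\le e^{-k_j}.$$
So $k_j\in\mathcal L$.

Let $i\le j$ be large elements of $\mathcal J$. A prime in $\mathcal P_{k_i}\cap\mathcal P_{k_j}$ satisfies $p>e^{k_j}$ and $|f(p)|>e^{-k_i}$. Those with $p>\exp2^i$ have reciprocal sum at most $e^{2k_i}V(\exp2^i)\le1$. The others have reciprocal sum at most $\log^+(2^i/k_j)+O(1)$. Therefore
$$K(k_i,k_j)\ll1+2^i/k_j.$$

Choose a finite set $\mathcal J'\subset\mathcal J$, with arbitrarily large minimum, such that $B=\sum_{j\in\mathcal J'}\beta_j\ge1$. The probability measure $B^{-1}\sum_{j\in\mathcal J'}\beta_j\delta_{k_j}$ has $K$-energy
$$\ll B^{-2}\sum_{\substack{i,j\in\mathcal J'\\ i\le j}}\big(\beta_i\beta_j+\beta_i2^{i-j}\big)\le1+\frac2B\le3.$$
Since $k_j\to\infty$, we conclude that $\operatorname{cap}(f)>0$. This proves (a).

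Now let $f$ be as in (b). By (1), $G\to0$ and $\sum_p|f(p)|/p<\infty$. So for large $y$,
$$V(y)\le G(\log y)\sum_{p>y}\frac{f(p)}p\le G(\log y). \tag{6}$$
If (2) fails, then (a) shows that $\mu_f$ has dimension zero. It is continuous because $f(p)\ne0$ for all large $p$.

### 4.2. Smoothing by one prime

From now on, assume the hypotheses of (b) and that (2) holds. Implied constants may depend on $f$.

Let $G'$ be the right derivative of $G$. It is negative, and $|G'|$ is nonincreasing. For large $j$ put $s_j=2^j|G'(2^{j+1})|$. Then
$$s_{j+1}\le2s_j,\qquad G(2^{j+1})-G(2^{j+2})\le2s_j. \tag{7}$$
Let $u_h$ be the uniform law on $[0,h]$, and let $\|\cdot\|_{\rm TV}$ be the total variation norm. Define the probability measure
$$\kappa_j=\lambda_j^{-1}\sum_{p\in\mathcal B_j}p^{-1}\delta_{f(p)}.$$
Fix an integer $k_0\ge 0$ with $2^{k_0}\ge4/\eta_0$.

**Lemma 7.** *Let $k$ be large, $h=\exp(-2^k)$ and $j\ge k+k_0$. Then*
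$$\|\kappa_j*(u_h-u_{h^2})\|_{\rm TV}\ll2^{-k}+h/s_j.$$

*Proof.* Divide $(2^j,2^{j+1}]$ into equal cells of length $\ell\in[h^3/2,h^3]$. For a cell $(x,x+\ell]$ put $y=e^x$ and $z=y(e^\ell-1)$. Then $y\ge z\ge yh^4\ge y^{1-\eta_0}$. Hoheisel's theorem gives
$$\sum_{x<\log p\le x+\ell}\frac1p=(1+O(2^{-k}))\int_x^{x+\ell}\frac{dt}t.$$

Let $P$ be a random prime in $\mathcal B_j$, chosen with probability proportional to $1/p$. Let $Z$ have density $1/(x\log2)$ on $(2^j,2^{j+1}]$. We can couple them so that $\log P$ and $Z$ lie in the same cell with probability $1-O(2^{-k})$. In that case $|f(P)-G(Z)|\ll h^3$, since $G'$ is bounded for large arguments.

Let $\tilde\kappa$ be the law of $G(Z)$. Translating $u_t$ by $a$ changes it by at most $2|a|/t$ in total variation. So for $t\in\{h,h^2\}$,
$$\|(\kappa_j-\tilde\kappa)*u_t\|_{\rm TV}\ll2^{-k}+h^3/t\ll2^{-k}.$$

The density of $\tilde\kappa$ at $G(x)$ is $(\log2)^{-1}x^{-1}|G'(x)|^{-1}$. On the block, the factors $x^{-1}$ and $|G'(x)|^{-1}$ are monotone and bounded by $2^{-j}$ and $2^j/s_j$ respectively. So this density has variation $O(1/s_j)$ on $\mathbb R$. Hence $\|\tilde\kappa*u_t-\tilde\kappa\|_{\rm TV}\ll t/s_j$, and the lemma follows. ∎

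### 4.3. Convergence

Let $\mu$ be the law of $X$, and put $h_k=\exp(-2^k)$, so that $h_{k+1}=h_k^2$. We shall prove that
$$\sum_k\|\mu*(u_{h_k}-u_{h_{k+1}})\|_{\rm TV}<\infty. \tag{8}$$
Then the absolutely continuous measures $\mu*u_{h_k}$ converge in total variation. Their limit is $\mu$, so $\mu$ is absolutely continuous.

Let $k$ be large and write $h=h_k$. Let $J=J(k)$ be the largest $j$ with $G(2^j)\ge h^{1/8}$. Put $w_j=\log^+(1/G(2^j))$. Then $2^k<8w_{J+1}$, so (2) and (5) give
$$\sum_k2^{k-J(k)}\le\sum_j2^{1-j}\sum_{k:\,2^k<8w_j}2^k\ll\sum_j2^{-j}w_j<\infty. \tag{9}$$

*Finding blocks with large slope.* Since $\sum_p|f(p)|/p<\infty$, we have $\sum_jG(2^j)<\infty$. By monotonicity, $G(2^j)\ll1/j$. So there is $n\ll h^{-1/8}$ with $G(2^n)\le h^{1/8}/2$, and necessarily $n>J$. By (7),
$$\tfrac12h^{1/8}\le G(2^J)-G(2^n)\le2\sum_{i=J-1}^{n-2}s_i.$$
Thus some $i\ge J-1$ has $s_i\gg h^{1/4}$. Let
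$$\mathcal I=\{j:\max(k+k_0,\ i-k)\le j\le i\}.$$
This set has at least $\min(k,\,J-k-k_0)$ elements. By (9) it is nonempty for large $k$. For $j\in\mathcal I$, (7) gives $s_j\gg2^{-k}h^{1/4}$, and therefore $h/s_j\ll2^{-k}$.

*Using one prime from these blocks.* Put $\lambda=\sum_{j\in\mathcal I}\lambda_j$ and $\kappa=\lambda^{-1}\sum_{j\in\mathcal I}\lambda_j\kappa_j$. By the estimate for $\lambda_j$ and Lemma 7,
$$e^{-\lambda}\ll2^{-k}+2^{k-J},\qquad\|\kappa*(u_h-u_{h^2})\|_{\rm TV}\ll2^{-k}.$$
The part of $X$ that comes from these blocks has law $e^{-\lambda}\sum_{m\ge0}\lambda^m\kappa^{*m}/m!$, and it is independent of the rest of $X$. Every term with $m\ge1$ has $\kappa$ as a convolution factor. Hence
$$\|\mu*(u_h-u_{h^2})\|_{\rm TV}\le2e^{-\lambda}+\|\kappa*(u_h-u_{h^2})\|_{\rm TV}\ll2^{-k}+2^{k-J(k)}.$$
Together with (9), this proves (8) and completes the proof of Theorem 2. ∎

### 4.4. Sharpness

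**Theorem 2(a) is optimal.** Let $W$ be any positive nonincreasing function on $[2,\infty)$ with $\sum_p\log^+(1/W(p))/(p\log p)<\infty$. Put
$$G(x)=\int_x^\infty W(e^t)\,t^{-2}\,dt.$$
Then $G$ is positive, decreasing and convex, and
$$\frac{W(e^{2x})}{2x}\le G(x)\le\frac{W(e^x)}x.$$
So $f(p)=G(\log p)$ satisfies (1), and by (5) it satisfies (2). Its law is absolutely continuous, while (6) gives $V(y)\le W(y)$ for large $y$.

**Some regularity or perturbation is necessary.** Put $f(2)=1$ and $f(p)=2^{-j^2}$ for $p\in\mathcal B_j$, $j\ge0$. This sequence is nonincreasing and satisfies (1) and (2).

It dominates $\exp(-2(\log\log p)^2)$, which gives an absolutely continuous law by Theorem 2(b). So $\operatorname{cap}(f)=0$ by Theorem 1(a). However,
$$\mathbb E\operatorname{dist}(2^{j^2}X,\mathbb Z)\ll\sum_{i>j}2^{j^2-i^2}\longrightarrow0.$$
By the Riemann–Lebesgue lemma, $\mu_f$ is not absolutely continuous.

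## 5. Bounded densities and their jumps

Theorems 3 and 4 follow from one general statement.

**Theorem 8.** *Let $a_n>0$ tend to zero. Let $X=\sum_na_nI_n$, where the $I_n$ are independent Bernoulli variables with means $q_n\in(0,1)$. Suppose that for some $\theta\in(0,1]$, $\delta>0$ and $b\in\mathbb R$,*
$$-\sum_{a_n>r}\log(1-q_n)=\theta\log(1/r)+b+O(r^\delta)\qquad(0<r\le1). \tag{10}$$

*(i) We have $\mathbb P(X\in E)\ll|E|^\theta$ for all Borel sets $E$, and $\mathbb P(0\le X\le r)\gg r^\theta$ for $0<r\le1$.*

*(ii) If $\theta=1$, then $X$ has a bounded right-continuous density $\phi$ with left limits, and*
$$\phi(x)-\phi(x-)=e^{-\gamma-b}\sum_{\substack{A\text{ finite}\\ \sum_{n\in A}a_n=x}}\ \prod_{n\in A}\frac{q_n}{1-q_n}.$$

By (10), the $q_n$ with $a_n$ in a dyadic interval have bounded sum. Hence
$$\sum_{a_n\le r}a_nq_n\ll r\qquad(0<r\le 1), \tag{11}$$
and $X$ is finite almost surely.

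### 5.1. The approximations

Let $D$ be the sum of the points of a Poisson process of intensity $\theta\,dx/x$ on $(0,1]$. Its law is the generalized Dickman law [ABT, Chapter 4]. It has a density $d$, continuous on $(0,\infty)$, with
$$d(x)=\frac{e^{-\gamma\theta}}{\Gamma(\theta)}x^{\theta-1}\quad(0<x\le1),\qquad xd'(x)=(\theta-1)d(x)-\theta d(x-1)\quad(x>1).$$
As $\theta\le1$, the function $d$ is nonincreasing on $(0,\infty)$. As $\mathbb Ee^D<\infty$, it follows that $d(x)\ll e^{-x}$ for $x\ge1$.

For $k\ge1$, let $\nu_k$ be the law of the finite sum $X_k=\sum_{a_n>2^{-k}}a_nI_n$. Let $\phi_k$ be the density of $X_k+2^{-k}D$, with $D$ independent of $X_k$. These laws converge weakly to the law of $X$. We show that $(\phi_k)$ is Cauchy in the norm
$$\|\psi\|=\sup_{0<|E|<\infty}|E|^{-\theta}\int_E|\psi|.$$

For $\theta=1$ this is the $L^\infty$ norm. In general it is translation invariant and is at most $\max(\|\psi\|_1,\|\psi\|_\infty)$. Replacing $\psi(x)$ by $r^{-1}\psi(x/r)$ multiplies it by $r^{-\theta}$. Also $\|d\|<\infty$, since $\int_Ed\le\int_0^{|E|}d\ll|E|^\theta$.

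Put $\tau=1/(1-\theta)\in(1,\infty]$. For a finite positive measure $\nu$, let $[\nu]_r$ be the $\ell^\tau$ norm of the sequence $\big(\nu([ir,(i+1)r))\big)_{i\in\mathbb Z}$.

**Lemma 9.** *If $\psi$ vanishes outside an interval $H$ of length $r$, then $\|\nu*\psi\|\le2[\nu]_r\|\psi\|$.*

*Proof.* Sum over the grid intervals $I=[ir,(i+1)r)$ and use Hölder's inequality:
$$\int_E|\nu*\psi|\le\|\psi\|\sum_I\nu(I)\,|E\cap(I+H)|^\theta\le\|\psi\|\,[\nu]_r\,(2|E|)^\theta.\qquad∎$$

### 5.2. One step

Fix $k\ge1$, and put $r=2^{-k-1}$ and $\varepsilon=r^\delta$. Implied constants do not depend on $k$.

Let $\sigma$ be the law of $r^{-1}\sum_{r<a_n\le2r}a_nI_n$. Let $\pi$ be the compound Poisson law with Lévy measure $M_0=\theta\,dx/x$ on $(1,2]$. Then $\pi*d$ is the density of $2D$. Consequently
$$\phi_{k+1}-\phi_k=\nu_k*\big(r^{-1}\psi(\cdot/r)\big),\qquad\text{where }\psi=(\sigma-\pi)*d. \tag{12}$$
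The function $\psi$ vanishes on $(-\infty,0)$. Put $\psi_j=\psi1_{[j,j+1)}$.

**Lemma 10.** $\sum_{j\ge0}\|\psi_j\|\ll k\varepsilon^\theta$.

*Proof.* We first show that
$$|\sigma(I)-\pi(I)|\ll\varepsilon\quad\text{for every interval }I. \tag{13}$$
Put $\ell_n=-\log(1-q_n)$ and $M=\sum_{r<a_n\le2r}\ell_n\delta_{a_n/r}$. By (10), the distribution functions of $M$ and $M_0$ differ by $O(\varepsilon)$. In particular, $M$ has bounded mass, and each $\ell_n$ occurring in $M$ is $O(\varepsilon)$.

Realize $I_n$ as the minimum of $1$ and a Poisson variable of mean $\ell_n$. This shows that $\sigma$ differs in total variation by $O(\sum\ell_n^2)=O(\varepsilon)$ from
$$e^{-M(\mathbb R)}\sum_{m\ge0}\frac{M^{*m}}{m!}.$$
By telescoping, the distribution functions of $M^{*m}$ and $M_0^{*m}$ differ by $O(mC^{m-1}\varepsilon)$, where $C$ bounds both masses. Summing over $m$ gives (13).

On $(0,\infty)$ the law $\pi$ has a bounded density. Applying (13) to $\{0\}$ and to intervals in $(0,\infty)$, we see that the measure $|\sigma-\pi|$ gives mass $O(\varepsilon)$ to every interval of length $\varepsilon$. Its total mass is at most $2$. Hence
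$$[\,|\sigma-\pi|\,]_\varepsilon\ll\varepsilon^{1-1/\tau}=\varepsilon^\theta.$$

Write $d=d_1+d_2$, where $d_1=d1_{(0,\varepsilon]}$. Lemma 9 gives $\|(\sigma-\pi)*d_1\|\ll\varepsilon^\theta$. The sets $\{d_2>t\}$ are intervals, and they are empty for $t\ge d(\varepsilon)$. So (13) gives
$$\|(\sigma-\pi)*d_2\|_\infty\ll\varepsilon\,d(\varepsilon)\ll\varepsilon^\theta.$$
Restricting to a unit interval, we obtain $\|\psi_j\|\ll\varepsilon^\theta$ for every $j$.

Finally, $\int e^x\,d(\sigma+\pi)(x)\ll1$, because $M$ and $M_0$ have bounded mass and are supported in $(1,2]$. So for $j\ge2$,
$$\|\psi_j\|\le(\sigma+\pi)([j/2,\infty))\,\|d\|+2\|d1_{[j/2,\infty)}\|\ll e^{-j/2}.$$
Summing $\min(\varepsilon^\theta,e^{-j/2})$ over $j$ proves the lemma. ∎

**Lemma 11.** $[\nu_k]_r\ll kr^\theta(1+\|\phi_k\|)$.

*Proof.* Let $m_1\ge m_2\ge\cdots$ be the $\nu_k$-masses of the grid intervals of length $r$. Let $U$ be the union of the $i$ heaviest intervals. Then
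$$i\,m_i\,\mathbb P(D\le1)\le\int_{U+[0,2r]}\phi_k\le\|\phi_k\|(3ir)^\theta.$$
So $m_i\ll\|\phi_k\|r^\theta i^{\theta-1}$. For $\theta=1$ this is the claim.

For $\theta<1$, use this bound when $i\le1/r$, and use $m_i\le1/i$ otherwise. Since $(\theta-1)\tau=-1$ and $\tau-1=\theta\tau$, we get
$$\sum_im_i^\tau\ll k\,(\|\phi_k\|r^\theta)^\tau+r^{\theta\tau}.\qquad∎$$

### 5.3. Proof of Theorem 8

Apply Lemma 9 to each rescaled piece $\psi_j$ in (12). Lemmas 10 and 11 give
$$\|\phi_{k+1}-\phi_k\|\le2[\nu_k]_r\,r^{-\theta}\sum_j\|\psi_j\|\le Ck^22^{-\theta\delta k}(1+\|\phi_k\|).$$
We have $\|\phi_1\|<\infty$, and the product $\prod_k(1+Ck^22^{-\theta\delta k})$ converges. Therefore
$$\sup_k\|\phi_k\|<\infty\qquad\text{and}\qquad\sum_k\|\phi_{k+1}-\phi_k\|<\infty.$$
Weak convergence now gives $\mathbb P(X\in E)\ll|E|^\theta$ for open $E$. Outer regularity of Lebesgue measure extends this to all Borel sets.

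By (11) and Markov's inequality, there is a constant $C'$ such that $X-X_k\le C'2^{-k}$ with probability at least $1/2$. By independence and (10),
$$\mathbb P(X\le C'2^{-k})\ge\tfrac12\mathbb P(X_k=0)\gg2^{-\theta k}.$$
This proves (i).

Now let $\theta=1$, and choose $d$ right-continuous. Its only discontinuity is a jump of size $e^{-\gamma}$ at $0$. Each $\phi_k$ is a finite combination of translates of $2^kd(2^k\,\cdot)$. So it is right-continuous with left limits, and its jump at $x$ is
$$e^{-\gamma}2^k\,\mathbb P(X_k=x)=e^{-\gamma}\,2^k\prod_{a_n>2^{-k}}(1-q_n)\sum_{\substack{A\subset\{n:\,a_n>2^{-k}\}\\ \sum_{n\in A}a_n=x}}\ \prod_{n\in A}\frac{q_n}{1-q_n}.$$

For right-continuous functions, the essential supremum equals the supremum. So $\phi_k$ converges uniformly. Its limit $\phi$ is a bounded density of $X$, is right-continuous with left limits, and has as its jumps the limits of the jumps above. By (10), $2^k\prod_{a_n>2^{-k}}(1-q_n)\to e^{-b}$. Monotone convergence in the sum over $A$ proves (ii). ∎

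### 5.4. Proof of Theorem 3

Apply Theorem 8 to $S_s-1$, with $a_n=n^{-s}$ and $q_n=1/n$ for $n\ge2$. Since $\prod_{n=2}^N(1-1/n)=1/N$, condition (10) holds with $\theta=\delta=1/s$ and $b=0$. This gives the inequality in (a) and the formula in (b).

Let $s>1$, put $\tau=s/(s-1)$, and let $\phi$ be the density of $S_s$. Taking $E=\{\phi>t\}$ gives $|\{\phi>t\}|\ll t^{-\tau}$. Since $\phi\in L^1$, it follows that $\phi\in L^u$ for $1\le u<\tau$.

If $\phi\in L^u$ for some $u\ge\tau$, then $\phi\in L^\tau$. Hölder's inequality would then give $\mathbb P(1\le S_s\le1+r)=o(r^{1/s})$, contradicting Theorem 8(i).

For $s=1$, the jump at $x$ is positive exactly when $x-1$ is a finite, possibly empty, sum of distinct fractions $1/n$ with $n\ge2$. Such sums are nonnegative rationals. Conversely, every nonnegative rational is such a sum: subtract $1/2,1/3,\dots$ for as long as possible, and then apply the Fibonacci–Sylvester greedy algorithm to the remainder. ∎

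### 5.5. Proof of Theorem 4

Let $X'=\sum_p(\log p)^{-c}I'_p$, where the $I_p'$ are independent Bernoulli variables with means $1/(p+1)$. By Mertens, (10) holds with $\theta=\delta=1/c$. So $\mathbb P(X'\in E)\le C|E|^{1/c}$ for every Borel set $E$.

Return to the model $\sum_pf(p^{v_p})$ of Section 2. Condition on the almost surely finite set $B=\{p:v_p\ge2\}$ and on the values $v_p$ for $p\in B$. The remaining $v_p$ are then independent Bernoulli variables with means $1/(p+1)$.

So the conditional law of the sum is a translate of the law of $X'$ given that $I'_p=0$ for all $p\in B$. That event has probability $\prod_{p\in B}(1+1/p)^{-1}$. Hence
$$\mu_f(E)\le C|E|^{1/c}\ \mathbb E\prod_{p\in B}\Big(1+\frac1p\Big)=C|E|^{1/c}\prod_p(1+p^{-3}).$$
The lower bound $Q(\varepsilon)\gg\varepsilon$ holds for every probability law, by the pigeonhole principle. ∎
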